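\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\BSH}{\mathcal B_s(H)}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sorth}{\mathrel{\perp}_{w}^{\,s}}
\newcommand{\morth}{\mathrel{\perp\!\!\!\perp}_{w}^{\,s}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
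\DeclareMathOperator{\re}{Re}

\title[Numerical radius orthogonality and Wigner's theorem]
{Preservers of mutual strong numerical radius orthogonality
via Wigner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tian and Xu proved that a nonzero additive map on $\BH$, or on its
self-adjoint part, which preserves mutual strong numerical-radius
orthogonality is a scalar multiple of a unitary or antiunitary
conjugation. Here $\dim H\ge2$, and the map is assumed to be onto
when $\dim H=\infty$. We give a short proof of both results.
Apart from the smallest dimensions, one argument covers both spaces in
finite and infinite dimension. The only preserver theorem it uses is
Wigner's.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Birkhoff--James orthogonality carries perpendicularity over to normed
spaces: $x$ is orthogonal to $y$ when no vector $x+\lambda y$ is shorter
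than $x$. Its linear preservers are the multiples of isometries, by
theorems of Koldobsky~\cite{K} and of Blanco and Turn\v{s}ek~\cite{BT}.

On the algebra $\BH$ of bounded operators on a complex Hilbert space,
the relation has a strong form in which $\lambda$ is allowed to be an
operator. Linear preservers of the symmetrized strong relation were
studied by Aramba\v{s}i\'c, Guterman, Kuzma, Raji\'c, and
Zhilina~\cite{AGKRZ}, and additive ones, on finite-dimensional
$C^*$-algebras, by Kuzma and Stefanovi\'c~\cite{KS}.

Sun, Qi, and Hou~\cite{SQH} introduced the analogue for the numerical
radius $w(A)=\sup_{\|x\|=1}|\langle x,Ax\rangle|$. One writes
$A\sorth B$ if
\begin{equation}\label{eq:def}
 w(A+BX)\ge w(A)\qquad(X\in\BH),
\end{equation}
and $A\morth B$ if $B\sorth A$ holds as well. The graph of $\morth$ is
examined in~\cite{SHQ}. Its additive preservers were determined by Tian
and Xu~\cite{TX}, and our purpose is to give a simpler proof of their
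two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{TX}}]\label{thm:full}
Suppose that $\dim H\ge2$ and that $\Phi:\BH\to\BH$ is additive and
nonzero, and also surjective in case $\dim H=\infty$. The implication
\begin{equation}\label{eq:preserve}
 A\morth B\quad\Longrightarrow\quad\Phi(A)\morth\Phi(B)
\end{equation}
holds for all $A,B\in\BH$ if and only if
\begin{equation}\label{eq:standard}
 \Phi(A)=cUAU^*\qquad\text{for all }A,
\end{equation}
where $c\in\C\setminus\{0\}$ and $U$ is unitary or antiunitary.
\end{theorem}

In the second theorem, $\morth$ is restricted to the space $\BSH$ of
self-adjoint operators, with no change in~\eqref{eq:def}.

\begin{theorem}[{\cite[Theorem~1.2]{TX}}]\label{thm:sa}
Suppose that $\dim H\ge2$ and that $\Phi:\BSH\to\BSH$ is additive and
nonzero, and also surjective in case $\dim H=\infty$. Then
\eqref{eq:preserve} holds for all $A,B\in\BSH$ if and only if $\Phi$ has
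the form~\eqref{eq:standard} with $c\in\R\setminus\{0\}$ and $U$ unitary
or antiunitary.
\end{theorem}

There are three separate proofs in~\cite{TX}. For matrices, a study of
$\ker\Phi$ and of the operators orthogonal to an arbitrary singular
matrix prepares for theorems of Dieudonn\'e~\cite{D} and of Fo\v{s}ner
and \v{S}emrl~\cite{FS}. In infinite dimension, $\Phi$ is shown to be
continuous and then to be a multiple of a $w$-isometry, so that a theorem
of Bai and Hou~\cite{BH} applies. The self-adjoint case rests on a
theorem of Li, Rodman, and \v{S}emrl~\cite{LRS}.

We replace these four theorems by Wigner's, and we do not have to
establish preservation of singularity, continuity on $\BH$, or the
isometry property. Instead, we examine $q=w\circ\Phi$ only near
multiples of rank-one projections (Section~\ref{sec:main}). Splitting a
$2\times2$ Hadamard matrix into its columns shows that $q$ is flat there
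in certain directions as soon as $\dim H\ge3$. This determines the
supporting functional of $q$ at each such point. Injectivity follows at
once, and the transpose of $\Phi^{-1}$ sends vector states to multiples
of vector states, which brings in Wigner's theorem. The same proof works
on $\BSH$ when $\dim H\ge4$. In the remaining cases
(Sections~\ref{sec:two} and~\ref{sec:sa}) we check directly that $\Phi$
preserves multiples of rank-one projections.

Several ideas are taken from~\cite{TX}: the use of $q$, the proof of
Lemma~\ref{lem:linear}, the halving of an orthogonal perturbation,
first-order expansion at a projection, the recognition of nilpotents by
the span of the operators orthogonal to them, and the test pairs in
Lemma~\ref{lem:finish} and in Step~2 of Proposition~\ref{prop:two}.
Passing to vector states by duality is a classical method for
numerical-radius isometries; see the survey~\cite{L} for that subject.
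No result of~\cite{TX} is assumed in the proofs.

\section{Rank-one operators and Wigner's theorem}\label{sec:prelim}

Inner products are linear in the second variable, and
$(u\otimes v)z=\langle v,z\rangle u$. We write $P_L$ for the orthogonal
projection onto $L$, and $\cP$ for the set of projections
$P_x=x\otimes x$ with $\|x\|=1$. The pair $(\cX,\K)$ stands for either
$(\BH,\C)$ or $(\BSH,\R)$, and $\T=\{\lambda\in\K:|\lambda|=1\}$. The
space $\cF$ of finite-rank elements of $\cX$ consists of the finite sums
of elements of $\K\cP=\{\lambda P:\lambda\in\K,\ P\in\cP\}$. Recall
from~\cite{FK} the formula
\begin{equation}\label{eq:radius}
 w(u\otimes v)=\tfrac12\bigl(\|u\|\|v\|+|\langle v,u\rangle|\bigr).
\end{equation}

We need a few immediate consequences of~\eqref{eq:def}. The relation
$A\sorth B$ passes to scalar multiples of $A$ and $B$. It holds whenever
there is a \emph{witness}, that is, a unit vector $x$ with
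$|\langle x,Ax\rangle|=w(A)$ and $B^*x=0$, since then
$\langle x,BXx\rangle=0$ (cf.~\cite[Proposition~3.2]{SQH}). Say that $A$
is \emph{supported on} $L$ if $A=P_LAP_L$. Compression does not increase
$w$, so $A\morth B$ if $A$ and $B$ are supported on orthogonal
subspaces. Finally, if $B$ has finite rank, then $P_{\ran B}$ is a right
multiple of $B$, and so
\begin{equation}\label{eq:necessary}
 A\sorth B\quad\Longrightarrow\quad w(A)\le w(P_{\ker B^*}A).
\end{equation}
In that case $\ran A\not\subseteq\ran B$ unless $A=0$. We also see that
$P_x\sorth P_y$ forces $x\perp y$.

The first lemma is a case of~\cite[Corollary~2.5 and
Proposition~2.6]{SHQ}, where a similar polynomial is used.

\begin{lemma}\label{lem:nilpotent}
If $e,f$ are orthonormal and $\ran B\subseteq\C(e+tf)$ with $|t|\le1$,
then $f\otimes e\sorth B$.
\end{lemma}
\begin{proof}
Given $X$, write $BX=(e+tf)\otimes v$ and $T=f\otimes e+BX$. For
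$|\zeta|=1$,
\[
 \zeta\langle e+\zeta f,T(e+\zeta f)\rangle
 =1+(\zeta+t)\langle v,e+\zeta f\rangle.
\]
The left side has modulus at most $2w(T)$. The right side is a
polynomial in $\zeta$ with value $1$ at $-t$. By the maximum principle,
$w(T)\ge\frac12=w(f\otimes e)$.
\end{proof}

A \emph{preserver} will mean a nonzero additive map $\Phi:\cX\to\cX$
satisfying~\eqref{eq:preserve}. The maps~\eqref{eq:standard} with
$c\in\K\setminus\{0\}$ are called \emph{standard}. They are preservers,
because $A\mapsto UAU^*$ is a ring automorphism of $\BH$ leaving $w$
invariant. Thus only necessity has to be proved in the two theorems.
For a preserver $\Phi$, put $q(A)=w(\Phi(A))$. This function is even and
subadditive, and
\begin{equation}\label{eq:q}
 A\morth B\quad\Longrightarrow\quad q(A)\le q(A+B).
\end{equation}

\begin{lemma}\label{lem:linear}
A preserver is real linear on $\cF$, and $q$ is bounded on $\T\cP$.
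\end{lemma}
\begin{proof}
Fix $\lambda\in\K$. By~\eqref{eq:q}, $q(\lambda P)\le q(\lambda I)$ for
all $P\in\cP$. Let $x,y$ be orthonormal and $0\le t\le1$, and choose
$a,b\ge0$ with $a^2+b^2=1$ and $a^2-b^2=t$. Then
\[
 q(t\lambda P_x)\le q\bigl(t\lambda(P_x-P_y)\bigr)
 =q(\lambda P_{ax+by}-\lambda P_{bx+ay})\le2q(\lambda I).
\]
Being additive and bounded on $[0,1]$, the map
$t\mapsto\Phi(t\lambda P_x)$ is real linear. This gives the first
assertion. On $\T\cP$ we then have $q\le q(I)$ if $\K=\R$, and
$q\le q(I)+q(iI)$ if $\K=\C$.
\end{proof}

We use Wigner's theorem in its nonbijective form, for which~\cite{G}
gives an elementary proof: \emph{if $\theta:\cP\to\cP$ satisfies
$\tr(\theta(P)\theta(Q))=\tr(PQ)$ for all $P,Q$, then
$\theta(P_x)=P_{Ux}$ for a linear or conjugate-linear isometry
$U:H\to H$.}

\begin{lemma}\label{lem:wigner}
Let $\Theta:\cF\to\cF$ be nonzero and real linear, with
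$\Theta(\K\cP)\subseteq\K\cP$.
\begin{enumerate}
\item[(a)] For each $P\in\cP$ there is $P'\in\cP$ with
$\Theta(\K P)\subseteq\K P'$.
\item[(b)] Suppose that $\Theta(\lambda P)\Theta(\lambda Q)=0$ for all
$\lambda\in\K$ and all orthogonal $P,Q\in\cP$. Then
$\Theta(\lambda P_x)=\gamma(\lambda)P_{Ux}$, where $\gamma:\K\to\K$ is
real linear and $U$ is a linear or conjugate-linear isometry.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because nonzero multiples of two distinct elements of
$\cP$ have a sum of rank two.

For (b), fix $\lambda$ and a two-dimensional subspace $L$. If $P\in\cP$
and $P\le P_L$, the decomposition $P_L=P+(P_L-P)$ shows that
$\tr\Theta(\lambda P)$ is zero or one of the finitely many eigenvalues
of $\Theta(\lambda P_L)$. These $P$ form a connected set, so the trace
is constant on it. As $L$ is arbitrary,
$\gamma(\lambda)=\tr\Theta(\lambda P)$ does not depend on $P\in\cP$.

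Choose $\lambda_0$ with $\gamma(\lambda_0)\ne0$ and set
$\theta(F)=\Theta(\lambda_0F)/\gamma(\lambda_0)$. Then
$\theta(\cP)\subseteq\cP$, and
$\Theta(\lambda P)=\gamma(\lambda)\theta(P)$ by (a). For $P,Q\in\cP$,
diagonalize $P-Q=s(P_1-P_2)$ with $s\ge0$ and $P_1,P_2\in\cP$
orthogonal. Since $\theta(P_1)$ and $\theta(P_2)$ are orthogonal too,
\[
 2-2\tr(\theta(P)\theta(Q))=\tr\bigl(\theta(P-Q)^2\bigr)
 =2s^2=2-2\tr(PQ).
\]
Wigner's theorem now applies to $\theta$.
\end{proof}

Every case will end with the following observation.

\begin{lemma}\label{lem:finish}
A preserver $\Phi$ is standard if there are a unitary or antiunitary $U$
and a real-linear $\gamma:\K\to\K$ such that
\begin{equation}\label{eq:forms}
 \langle Ux,\Phi(A)Ux\rangle=\gamma(\langle x,Ax\rangle)
 \qquad(A\in\cX,\ \|x\|=1).
\end{equation}
\end{lemma}
\begin{proof}
The map $\Psi(A)=U^*\Phi(A)U$ is a preserver, and
$\langle x,\Psi(A)x\rangle$ is a fixed real-linear function of
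$\langle x,Ax\rangle$. Hence $\Psi(A)=aA+bA^*$ with $a,b\in\K$, which
settles the case $\cX=\BSH$. If $\cX=\BH$, take orthonormal $e,f$ and
choose $\lambda$ with $a\lambda+b\overline\lambda\ne0$. The witness $e$
and Lemma~\ref{lem:nilpotent} give $\lambda P_e\morth f\otimes e$, so
$e\notin\ran\Psi(f\otimes e)$ by~\eqref{eq:necessary}. But
$\Psi(f\otimes e)f=be$. Thus $b=0$.
\end{proof}

\section{The case $\dim H\ge3$ of Theorem~\ref{thm:full}}\label{sec:main}

In this section $\Phi$ is a preserver on $\cX$, where either $\cX=\BH$
and $\dim H\ge3$, or $\cX=\BSH$ and $\dim H\ge4$. The dimension may be
infinite. We start from the fact that adding a projection in a new
direction turns one-sided orthogonality into mutual orthogonality.

\begin{lemma}\label{lem:compare}
Let $\|x\|=1$ and $\lambda\in\T$, and let $D,D'\in\cX$ be supported on
$x^\perp$. If $w(D)\le1$ and $(D'-D)\sorth D$, then
$q(\lambda P_x+D)\le q(\lambda P_x+D')$.
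\end{lemma}
\begin{proof}
Put $A=\lambda P_x+D$ and $B=D'-D$. The vector $x$ is a witness for
$A\sorth B$. With $Q=I-P_x$ we have $Q(B+AX)Q=B+DXQ$, so $B\sorth D$
implies $B\sorth A$. Now use~\eqref{eq:q}.
\end{proof}

For a unit vector $x$, let $\cD_x$ be the set of $D\in\cX$ with
$w(D)\le1$ that are supported on $\{x,y\}^\perp$ for some unit vector
$y\perp x$. It contains $\mu P_z$ whenever $z\perp x$, $\mu\in\K$, and
$|\mu|\le1$. Every element of $\cX$ supported on $x^\perp$ is a finite
sum of elements of $\cD_x$. Indeed, it differs from its compression to
$\{x,y\}^\perp$ by finitely many terms $\mu P_z$ with $z\perp x$, and
each piece can be divided into small equal parts.

\begin{proposition}\label{prop:flat}
There is $\kappa>0$ such that
\begin{align}
 q(\lambda P_x+D)&=\kappa
 &&(\lambda\in\T,\ \|x\|=1,\ D\in\cD_x),\label{eq:flat}\\
 q(u\otimes v)&\le\kappa\|u\|\|v\|
 &&(u\otimes v\in\cX,\ \sqrt2\,|\langle v,u\rangle|\ge\|u\|\|v\|).
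 \label{eq:upper}
\end{align}
\end{proposition}
\begin{proof}
Fix $\lambda$ and $x$. For $D\in\cX$ supported on $x^\perp$, put
\[
 h(D)=q(\lambda P_x+D)-q(\lambda P_x),\qquad
 M=\sup\{h(\mu P_y):\mu\in\T,\ \|y\|=1,\ y\perp x\}.
\]
By~\eqref{eq:q}, $h\ge0$. By Lemma~\ref{lem:linear}, $M$ is finite and
$h$ is convex on finite-rank operators. As $h(0)=0$, we get
$h(\mu P_y)\le|\mu|M$ for $|\mu|\le1$.

\smallskip
\noindent\textbf{Step 1: three comparisons.}
Let $y,z$ and $e,f$ be orthonormal pairs in $x^\perp$.
Lemma~\ref{lem:compare} gives
\begin{align}
 h(\mu P_y)&\le h\bigl(\tfrac\mu2(P_y-P_z)\bigr)
 &&(\mu\in\T),\label{eq:A}\\
 h(D)&\le h(w(D)P_y)\le w(D)M
 &&(D\in\cD_x,\ Dy=D^*y=0),\label{eq:B}
\end{align}
since its orthogonality hypothesis is witnessed by $z$ and by $y$,
respectively. If $\cX=\BH$, Lemma~\ref{lem:nilpotent} supplies that
hypothesis for a third comparison:
\begin{equation}\label{eq:C}
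 h\bigl((ae+bf)\otimes e\bigr)\le h(aP_e)\le|a|M
 \qquad(|b|\le|a|,\ |a|^2+|b|^2=1).
\end{equation}

\smallskip
\noindent\textbf{Step 2: $M=0$.}
Let $\mu\in\T$ and $S=P_y-P_z$. If $\dim H\ge4$, then
$\mu S/2\in\cD_x$, and~\eqref{eq:B} gives $h(\mu S/2)\le M/2$.
If $\cX=\BH$, no fourth dimension is needed. The Hermitian matrix
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
has eigenvalues $\pm1$, so it represents $S$ in some orthonormal basis
$e,f$ of $\Span\{y,z\}$. That is,
\[
 S=\frac{e+f}{\sqrt2}\otimes e+\frac{e-f}{\sqrt2}\otimes f.
\]
Thus $\mu S/2$ is the average of two operators to which~\eqref{eq:C}
applies with $|a|=1/\sqrt2$, and convexity gives
$h(\mu S/2)\le M/\sqrt2$. In either case~\eqref{eq:A} yields
$M\le M/\sqrt2$. Hence $M=0$.

\smallskip
\noindent\textbf{Step 3: the constant $\kappa$.}
Since $\lambda$ and $x$ were arbitrary, we have
\[
 q(\lambda P_x)=q(\lambda P_x+\mu P_y)=q(\mu P_y)
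 \qquad(\lambda,\mu\in\T,\ x\perp y).
\]
Any two vectors are orthogonal to a common unit vector, so $q$ has a
constant value $\kappa$ on $\T\cP$. Now~\eqref{eq:B}
gives~\eqref{eq:flat}. The space $\cF$ and the set $\cD_x$ together
generate $\cX$ additively, so $\kappa=0$ would imply $\Phi=0$.

Inequality~\eqref{eq:upper} is clear if $u\otimes v\in\K\cP$. Otherwise
$\cX=\BH$, and after scaling, $R=u\otimes v$ has the form
$(ae+bf)\otimes e$ with $a,b$ as in~\eqref{eq:C}. For a unit vector
$x\perp e,f$, we obtain $q(R)\le q(P_x+R)\le\kappa$ from~\eqref{eq:q}
and~\eqref{eq:C}.
\end{proof}

For the rest of the section we divide $\Phi$ by $\kappa$, so that
$\kappa=1$.

\begin{lemma}\label{lem:support}
Let $\lambda\in\T$ and $\|x\|=1$. If a real-linear functional
$g:\cX\to\R$ satisfies $g\le w$ and $g(\Phi(\lambda P_x))=1$, then
\[
 g(\Phi(A))=\re\bigl(\overline\lambda\langle x,Ax\rangle\bigr)
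 \qquad(A\in\cX).
\]
\end{lemma}
\begin{proof}
The function $\varphi=g\circ\Phi$ is additive, real linear on $\cF$, and
dominated by $q$. For $D\in\cD_x$, \eqref{eq:flat} gives
$1\pm\varphi(D)\le1$. Hence $\varphi$ vanishes on $\cD_x$, and therefore
on all elements of $\cX$ supported on $x^\perp$.

Write $\overline\lambda A=u\otimes x+x\otimes v+D$, where $D\in\cX$ is
supported on $x^\perp$, and $u=v$ if $\cX=\BSH$. For small real $t$,
\eqref{eq:upper} applies to $R_t=\lambda(x+tu)\otimes(x+tv)$. Thus
\begin{align*}
 1+t\varphi(A)+O(t^2)=\varphi(R_t)&\le\|x+tu\|\,\|x+tv\|\\
 &=1+t\re\bigl(\overline\lambda\langle x,Ax\rangle\bigr)+O(t^2).
\end{align*}
Both signs of $t$ are allowed, so the linear terms agree.
\end{proof}

For $F\in\cF$ and $A\in\cX$, put $(F,A)=\re\tr(F^*A)$. We write
$\re T=(T+T^*)/2$ for an operator $T$; note that $\|\re T\|\le w(T)$.

\begin{proposition}\label{prop:dual}
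Assume that $\dim H<\infty$ or that $\Phi$ is surjective. Then $\Phi$ is
bijective, and for each $E\in\T\cP$ there is $E'\in\T\cP$ such that
$(E',\Phi(A))=(E,A)$ for all $A\in\cX$.
\end{proposition}
\begin{proof}
Let $E=\lambda P_x$. Since $w(\Phi(E))=1$, there is $\mu\in\T$ such that
$1$ lies in the spectrum of $G=\re(\overline\mu\Phi(E))$. So some state
$\omega$ on $\BH$ has $\omega(G)=1$. For every such state,
Lemma~\ref{lem:support} applies to $g(T)=\omega(\re(\overline\mu T))$
and gives
\begin{equation}\label{eq:state}
 \re\bigl(\overline\mu\,\omega(\Phi(A))\bigr)=(E,A)\qquad(A\in\cX).
\end{equation}
As $E$ is arbitrary, $\Phi(A)=0$ implies $A=0$. Hence $\Phi$ is
bijective, by real linearity if $\dim H<\infty$. Consequently
\eqref{eq:state} determines $\omega$: only one state has $\omega(G)=1$.

If $1$ were not an eigenvalue of $G$, the spectral theorem would give an
orthonormal sequence $(y_j)$ with $\langle y_j,Gy_j\rangle\to1$. Take
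weak$^*$ cluster points of the vector states of $(y_{2j})$ and of
$(y_{2j+1})$. Both are states with value $1$ at $G$, yet they differ at
the projection onto the closed span of the $y_{2j}$. This is impossible,
so $Gy=y$ for a unit vector $y$. Then $\omega$ is the vector state of
$y$, and we take $E'=\mu P_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full} for $\dim H\ge3$ and of
Theorem~\ref{thm:sa} for $\dim H\ge4$]
The real span of $\T\cP$ is $\cF$. By Proposition~\ref{prop:dual}, each
$F\in\cF$ therefore admits $\Theta(F)\in\cF$ with
\begin{equation}\label{eq:transpose}
 (\Theta(F),\Phi(A))=(F,A)\qquad(A\in\cX),
\end{equation}
and $\Theta(F)$ is unique because $\Phi$ is onto. The map $\Theta$ is
real linear and injective, and it sends $\T\cP$ into $\T\cP$.

Let $P,Q\in\cP$ be orthogonal. By Lemma~\ref{lem:wigner}(a) and
injectivity, $\Theta(\K P)=\K P'$ and $\Theta(\K Q)=\K Q'$ with
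$P',Q'\in\cP$. Thus $P'=\Theta(\alpha P)$ and $Q'=\Theta(\beta Q)$ for
some $\alpha,\beta\in\T$. The self-adjoint operator
$G=\re\Phi(\alpha P-\beta Q)$ is a contraction by~\eqref{eq:flat}, while
\eqref{eq:transpose} gives $\tr(P'G)=1$ and $\tr(Q'G)=-1$. So the ranges
of $P'$ and $Q'$ lie in different eigenspaces of $G$, and $P'Q'=0$.

Lemma~\ref{lem:wigner}(b) now gives
$\Theta(\lambda P_x)=\gamma(\lambda)P_{Ux}$. Since
$\gamma(\T)\subseteq\T$, the map $\gamma$ is an orthogonal
transformation of $\K$. For $F=\lambda P_x$, \eqref{eq:transpose} reads
\[
 \re\bigl(\overline{\gamma(\lambda)}\,\langle Ux,\Phi(A)Ux\rangle\bigr)
 =\re\bigl(\overline\lambda\langle x,Ax\rangle\bigr)
 =\re\bigl(\overline{\gamma(\lambda)}\,\gamma(\langle x,Ax\rangle)\bigr).
\]
Varying $\lambda$, we obtain~\eqref{eq:forms}. Applied to
$A=\Phi^{-1}(I-P_{UH})$, that identity gives $A=0$, so $U$ is onto. By
Lemma~\ref{lem:finish}, $\Phi$ is standard.
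\end{proof}

\section{The two-dimensional case of Theorem~\ref{thm:full}}\label{sec:two}

In the remaining cases we apply Lemma~\ref{lem:wigner} to $\Phi$ itself.

\begin{lemma}\label{lem:small}
If $2\le\dim H<\infty$, every preserver $\Phi$ on $\cX$ with
$\Phi(\K\cP)\subseteq\K\cP$ is standard.
\end{lemma}
\begin{proof}
Since $P_x\sorth P_y$ forces $x\perp y$, Lemma~\ref{lem:wigner}(b)
applies and gives $\Phi(\lambda P_x)=\gamma(\lambda)P_{Ux}$. The
isometry $U$ is onto. Identity~\eqref{eq:forms} holds for $A\in\K\cP$,
hence for all $A$ by additivity, and Lemma~\ref{lem:finish} applies.
\end{proof}

The next proposition therefore completes the proof of
Theorem~\ref{thm:full}.

\begin{proposition}\label{prop:two}
If $\dim H=2$, every preserver on $\BH$ maps $\C\cP$ into $\C\cP$.
\end{proposition}
\begin{proof}
By~\eqref{eq:necessary}, nonzero operators $S,T$ with $S\morth T$ have
rank one and different ranges. Let $e,f$ be any orthonormal basis.

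\smallskip
\noindent\textbf{Step 1: $\Phi(f\otimes e)$ is nilpotent.}
We have
\[
 f\otimes e=e\otimes f+\tfrac12(e+f)\otimes(e-f)
 -\tfrac12(e-f)\otimes(e+f).
\]
The three terms on the right are nilpotents whose ranges make an angle
of at least $\pi/4$ with $\C f$. By Lemma~\ref{lem:nilpotent}, used in
both directions, each is mutually orthogonal to $f\otimes e$. Thus
$S=\Phi(f\otimes e)$ is a sum $S_1+S_2+S_3$ with $S\morth S_j$.

If $S\ne0$, then some $S_j\ne0$, so $S=u\otimes v$ has rank one. Suppose
that $\langle v,u\rangle\ne0$. By~\eqref{eq:radius}, the norm
$p(z)=w(z\otimes v)$ has a real derivative $\ell$ at $u$, and
$\ell(u)=p(u)>0$. For $z\in\ran S_j$, the operator $z\otimes v$ is a
right multiple of $S_j$, so $p(u+z)\ge p(u)$. Hence $\ell$ vanishes on
each $\ran S_j$. This is absurd, because $u$ belongs to the sum of these
ranges.

\smallskip
\noindent\textbf{Step 2: multiples of projections.}
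Let $|\lambda|=1$ and suppose that $T=\Phi(\lambda P_e)\ne0$. By Step~1
for the basis $e,\lambda f$, the operator
$S=\Phi(\sqrt3\lambda f\otimes e)$ is nilpotent. We have
$P_e\morth f\otimes e$, as in Lemma~\ref{lem:finish}. Also
\[
 (e+\sqrt3f)\otimes e\ \morth\ (e-\sqrt3f)\otimes e,
\]
since both operators have numerical radius $3/2$ and the vectors
$(\sqrt3e\pm f)/2$ are witnesses. Consequently
\[
 T\morth S,\qquad (T+S)\morth(T-S).
\]
The second relation rules out $S=0$. By the first, $T$ and $S$ have rank
one and different ranges. Then $T\pm S\ne0$, so $T+S$ has rank one as
well, which forces $\ker T=\ker S$. Write $T=u\otimes v$ with $\|v\|=1$.
As $S$ is nilpotent, $\ran S=\ker S=v^\perp$, and~\eqref{eq:necessary}
gives $w(T)\le w(P_vT)=|\langle v,u\rangle|$. By~\eqref{eq:radius} this
means $\|u\|\le|\langle v,u\rangle|$, so $T\in\C P_v$.
\end{proof}

\section{The self-adjoint case}\label{sec:sa}

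Only dimensions two and three are left by Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sa} for $\dim H\in\{2,3\}$]
By Lemma~\ref{lem:small}, it suffices to show that
$\rank\Phi(P_x)\le1$ for every unit vector $x$. The real quadratic map
$x\mapsto\Phi(x\otimes x)$ is not identically zero, so it is nonzero on
a dense open subset of the unit sphere. Hence the orthonormal bases
$(e_j)$ for which all $T_j=\Phi(P_{e_j})$ are nonzero are dense among
all orthonormal bases. By continuity, we need only prove
$\rank T_1\le1$ for such a basis.

Suppose that $\rank T_1\ge2$. Since $T_2\sorth T_1$, the operator $T_1$
is singular. So $\dim H=3$ and $\ker T_1=\C k$ for a unit vector $k$.
The relation $T_2\morth T_3$ makes $T_2,T_3$ linearly independent, and
some real combination $S=sT_2+tT_3\ne0$ has $\langle k,Sk\rangle=0$.
From $(sP_{e_2}+tP_{e_3})\morth P_{e_1}$ we get $S\sorth T_1$. Then
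\eqref{eq:necessary} and~\eqref{eq:radius} give
\[
 \|S\|=w(S)\le w(P_kS)=w(k\otimes Sk)=\tfrac12\|Sk\|\le\tfrac12\|S\|,
\]
a contradiction.
\end{proof}

\section{The role of the hypotheses}\label{sec:remarks}

\begin{remark}
The assumption of surjectivity is first used in
Proposition~\ref{prop:dual}, after injectivity has been proved. It
cannot be dropped in infinite dimension, as the map $A\mapsto A\oplus0$
shows. This example, and others showing the need for additivity and for
$\dim H\ge2$, are in~\cite[Section~7]{TX}.
\end{remark}

\end{document}
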